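\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Discontinuous Molecular Dynamics for Rigid Bodies:\\
Exact Structure and Optimal Dynamical Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An event-driven dynamics is constructed for rigid molecules with
continuous, finite-range interactions of Lennard-Jones type. Each pair
of molecules is assigned an auxiliary particle that falls under a
constant force and bounces elastically on the graph of the pair
potential. The molecules move freely between binary impulses, and the
dynamics is deterministic and time reversible. It is proved that all
canonical equilibrium properties equal those of the continuous model,
whatever the event rate $\nu$ per molecule. On a fixed time interval,
trajectories are accurate to order $\nu^{-1}$ and time correlation
functions to order $\nu^{-2}$. These bounds hold at every density and
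temperature, uniformly in the number of molecules. The order $\nu^{-2}$
is shown to be the best possible for any method based on free flight
and impulses. By contrast, stepped potentials can have correlation
errors of order at least $\nu^{-1/2}$ wherever the steps are placed,
because the steps create spurious bound states.
\end{abstract}

\maketitle

\section{Introduction}

In discontinuous molecular dynamics (DMD), molecules move freely
between instantaneous collisions, and little effort is spent on
molecules that are not interacting. The usual price is a change of
model: the continuous potential is replaced by hard cores and square
wells, which alters both structure and dynamics. Hern\'andez de la
Pe\~na, van Zon, Schofield and Opps developed the method for rigid
bodies~\cite{framework} and applied it to methane and
benzene~\cite{applications}. They found substantial gains in efficiency
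and qualitative agreement with Lennard-Jones models. Discrepancies
remained in the pressure, the radial distribution functions and,
especially, the angular velocity correlations of benzene.

Two approaches to such discrepancies have since been pursued. The first
refines the steps. Van Zon and Schofield derived terraced potentials
for rigid bodies from continuous ones~\cite{terraces}, and Thomson, Lue
and Bannerman compared ways of placing the steps~\cite{mapping}.
Gonzalez, Schmidt and Ortiz proved that terraced trajectories converge
under a transversality condition~\cite{stepping}. Any finite step
height, however, biases the equilibrium distribution. The second
approach keeps that distribution exact. The collision schemes of Peters
and de With~\cite{peters} and of Chin and Nishimura~\cite{bouncy} do
so, but are samplers and not approximations of Newtonian motion. The
closest predecessor of the present work is the random velocity-jump
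process of Monmarch\'e, Rousset and Zitt~\cite{MRZ}, which has been
used in molecular simulation~\cite{jumpsMD}. It preserves the canonical
distribution and converges in law to Newtonian dynamics as the jump
rate $\nu$ grows. The expansion of its generator in
Ref.~\onlinecite{MRZ} contains friction and noise of order $\nu^{-1}$,
so it is formally of first order.

In the present work, an event-driven dynamics is constructed that has
exact equilibrium properties and second-order time correlation
functions. The error bound is proved for singular potentials and does
not depend on the system size. Reaching an accuracy $\epsilon$ then
takes $O(\epsilon^{-1/2})$ events per molecule and unit time. A
first-order method needs of order $\epsilon^{-1}$ events, and it will
be shown that stepped potentials can need of order $\epsilon^{-2}$. All
results are analytical, and no simulations are reported.

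Several ingredients are familiar. Representing a Boltzmann factor by
the region on one side of a graph is the idea of slice
sampling~\cite{slice}. The gap variable below plays the role of the
``inertia'' of Ref.~\onlinecite{bouncy}, whose reflections are formally
recovered for infinite auxiliary mass. A light bouncing particle exerts
a smooth mean force, as in the adiabatic piston~\cite{piston}. The
picture of a ball ricocheting on the graph of a function has also been
used for sampling and optimization, and no novelty is claimed for it.
What is new is the use of one light particle per pair to reproduce
Newtonian motion, together with the upper and lower bounds on the
error.

Section~\ref{LJ} treats rigid Lennard-Jones molecules. The dynamics is
defined in part A, its static and dynamical properties are derived in
parts B and C, and its efficiency is analyzed in part D.
Section~\ref{Stepped} gives the lower bound for stepped potentials, and
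Sec.~\ref{Conclusions} contains the conclusions.

\section{Rigid Lennard-Jones Molecules}
\label{LJ}

\subsection{Specification of the model}

Take $N\ge2$ identical rigid molecules in a periodic cube of volume
$\Omega$, with $N/\Omega\le\rho$, at inverse temperature $\beta$. Each
has mass $M$, a positive definite body-frame inertia tensor
$\tilde{\mathbf I}$, and $n_s$ interaction sites. Molecule $a$ has
center of mass $\bm R_a$ and attitude matrix $\mathbf A_a$, and its
sites lie at $\bm r_i^a=\bm R_a+\mathbf A_a^\dagger\tilde{\bm r}_i$.
Let $\bm P_a$ and $\bm L_a$ be its linear and angular momenta in the
laboratory frame, and write
\[
q_a=(\bm R_a,\mathbf A_a)\in\mathbb R^{12},\qquad
\Pi_a=(\bm P_a,\bm L_a)\in\mathbb R^6,\qquad z_a=(q_a,\Pi_a).
\]
The kinematic equations are
\begin{equation}
\dot{\bm R}_a=\bm P_a/M,\qquad
\dot{\mathbf A}_a^\dagger=\bm\omega_a\times\mathbf A_a^\dagger,\qquad
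\bm\omega_a=\mathbf A_a^\dagger\tilde{\mathbf I}^{-1}\mathbf A_a\bm L_a ,
\label{kinematics}
\end{equation}
where the cross product acts on each column. The list of velocities
$(\dot{\bm R}_a,\bm\omega_a)$ is denoted by $\mathbf M^{-1}\Pi$, so
that the kinetic energy is $K=\frac12\Pi\cdot\mathbf M^{-1}\Pi$.

The potential energy is $U=\sum_\alpha U_\alpha$, where
$\alpha=\{a,b\}$ runs over pairs of molecules,
$U_\alpha=\sum_{ij}v_{ij}(r_{ij}^{ab})$, and $r_{ij}^{ab}$ is the
minimum-image distance between two sites. The functions $v_{ij}=v_{ji}$
are assumed to be $C^3$ on $(0,\infty)$, to vanish for $r\ge r_c$, and
to satisfy
\begin{equation}
v_{ij}(r)\ge c_0r^{-n}-C,\qquad
|v_{ij}^{(k)}(r)|\le Cr^{-n-k}\qquad (r<r_c,\ 0\le k\le3)
\label{assumption}
\end{equation}
for some $n>3$ and $c_0>0$. The side of the cube exceeds $2R_c$, where
$R_c=r_c+2\max_i|\tilde{\bm r}_i|$. The continuous methane and benzene
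models of Ref.~\onlinecite{applications} are of this form, with $n=12$,
once their cutoff is made smooth. Reduced units are used, and $C$ and
$c$ denote positive constants that may change from line to line.

Let $G^\alpha$ be the list of forces and torques derived from
$U_\alpha$. It has nonzero entries only for the two molecules of the
pair, and $\dot U_\alpha=-G^\alpha\cdot\mathbf M^{-1}\Pi$. Newtonian
motion consists of Eq.~\eqref{kinematics} and
$\dot\Pi=\sum_\alpha G^\alpha$, which together are abbreviated as
\begin{equation}
\dot z=B(z).
\label{newton}
\end{equation}

To define the event-driven dynamics, choose a time $\tau>0$. Give each
pair an auxiliary particle with height $h_\alpha$, momentum
$\sigma_\alpha$ and mass $\mu=\beta\tau^2$. The Hamiltonian is
\begin{equation}
\mathcal H=K+\sum_\alpha\Bigl(\frac{\sigma_\alpha^2}{2\mu}+h_\alpha\Bigr),
\qquad\text{with hard walls}\qquad
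y_\alpha\equiv h_\alpha-U_\alpha(q)\ge0 .
\label{hamiltonian}
\end{equation}
The potential enters only through the walls. Between collisions $\Pi$
is constant, so each molecule follows the free rigid-body motion, which
is known in closed form~\cite{framework}. Meanwhile
$\dot h_\alpha=\sigma_\alpha/\mu$ and $\dot\sigma_\alpha=-1$. The gap
$y_\alpha$ changes at the rate
\begin{equation}
\dot y_\alpha=\sigma_\alpha/\mu+G^\alpha\cdot\mathbf M^{-1}\Pi .
\label{gaprate}
\end{equation}
When it reaches zero, an elastic collision occurs:
\begin{equation}
\Pi'=\Pi+SG^\alpha,\qquad \sigma_\alpha'=\sigma_\alpha+S,\qquad
S=\frac{-2\dot y_\alpha}{\mu^{-1}+G^\alpha\cdot\mathbf M^{-1}G^\alpha}.
\label{collision}
\end{equation}
This is the usual hard-core rule~\cite{framework,terraces} with one
extra degree of freedom. It is an orthogonal reflection for the total
kinetic energy, and it reverses $\dot y_\alpha$. Because $U_\alpha$ is
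invariant under translations and rotations, each collision conserves
the total linear and angular momentum of the two molecules. The
dynamics conserves $\mathcal H$ and is reversed by changing the sign of
all momenta.

\subsection{Static properties}

The first result concerns equilibrium. \emph{For every $\tau>0$, the
dynamics exists for all times for almost every initial state, and it
preserves the distribution proportional to $e^{-\beta\mathcal H}$ on
the region $y_\alpha\ge0$. In this distribution, $z$ has exactly the
canonical distribution of the continuous model. The $\sigma_\alpha$ are
centered Gaussians of variance $\tau^2$, independent of $z$ and of each
other.}

The last two assertions follow by substituting
$h_\alpha=U_\alpha+y_\alpha$, which has unit Jacobian and gives
\begin{equation}
e^{-\beta\mathcal H}=e^{-\beta(K+U)}
\prod_\alpha e^{-\beta y_\alpha}\,e^{-\sigma_\alpha^2/2\tau^2}.
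\label{product}
\end{equation}
Averages over this distribution are written $\langle\cdot\rangle$.

Existence and invariance follow from the standard flux argument for
billiards~\cite{flux}. The $U_\alpha$ are bounded below, so a bound on
$\mathcal H$ bounds all heights, pair energies and momenta. Each
trajectory thus stays in a compact set on which the walls are regular.
Free flight preserves the Liouville measure, and the reflection
\eqref{collision} maps its incoming flux onto its outgoing flux. The
wall normals are linearly independent, since each wall involves its own
$h_\alpha$. Grazing and simultaneous collisions therefore have
codimension two in phase space, and only a null set of states reaches
them after finitely many regular collisions.

It remains to exclude infinitely many collisions in finite time. At
bounded energy, the map from one collision to the next preserves the
flux measure, which is finite. By Poincar\'e recurrence, almost every
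infinite collision sequence containing one flight longer than $1/j$
contains infinitely many such flights. This holds for each integer $j$,
so collision times almost never accumulate. The flow is then defined
almost everywhere and preserves both the Liouville measure and
$\mathcal H$, as required.

In particular, the radial distribution functions, the mean energy and
the virial pressure have no discretization error.

One equilibrium estimate will be needed for the dynamics. Define
\[
\Lambda_{ab}={\sum_{ij}}'(r_{ij}^{ab})^{-n-3},\qquad
Q_{ab}={\sum_{ij}}'(r_{ij}^{ab})^{-n},\qquad
d_a=\sum_{b\ne a}\Lambda_{ab},
\]
where primed sums are restricted to $r_{ij}^{ab}<r_c$. With
$\gamma=1+3/n\in(1,2)$, the estimate is
\begin{equation}
\langle d_a^{\,p}\rangle^{1/p}\le Cp^\gamma\qquad(p\ge1),
\label{moments}
\end{equation}
with $C$ independent of $p$, $N$ and $\Omega$. It is in the spirit of
Ruelle's superstability bounds~\cite{ruelle}. A direct proof in the
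canonical ensemble takes three steps.

First, for a set $\mathcal C$ of molecules, let $U(\mathcal C)$ and
$Q(\mathcal C)$ be the sums of $U_{ab}$ and $Q_{ab}$ over its pairs.
Divide the box into equal cubes with diameter between $\varepsilon/2$
and $\varepsilon<r_c$, and let cube $j$ contain $m_j$ sites of
$\mathcal C$. Counting intramolecular and intermolecular pairs
separately gives
$\sum_jm_j^2\le n_s^2|\mathcal C|+2\varepsilon^nQ(\mathcal C)$. Since
$2m_jm_k\le m_j^2+m_k^2$, at most $C\varepsilon^{-3}\sum_jm_j^2$ site
pairs are within range. As $n>3$, Eq.~\eqref{assumption} with a small
fixed $\varepsilon$ yields
\begin{equation}
U(\mathcal C)\ge\tfrac12c_0Q(\mathcal C)-C|\mathcal C| .
\label{stable}
\end{equation}

Second, let $\mathcal Z_k$ be the mean of $e^{-\beta U}$ for $k$
molecules with independent, uniform positions and orientations. Insert
one such molecule into any configuration of fewer than $N$ others. The
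mean number of new site pairs closer than $r$ is at most
$4\pi n_s^2\rho r^3/3$. Use Markov's inequality once with a small fixed
$r$ and once with $r=r_c$. With probability at least $1/2$, the new
pairs in range are then bounded in number and not too close, so the
insertion energy is at most $C$. Hence
$\mathcal Z_k\ge c\mathcal Z_{k-1}$ for $k\le N$, and
$\mathcal Z_{N-k}/\mathcal Z_N\le C^k$.

Third, for small $\delta$, call a molecule crowded if one of its sites
is within $\delta$ of a site of another molecule. Join two molecules if
their centers are within $R_c$. Let $\mathcal C$ be the connected
component of molecule 1 in the graph formed by molecule 1 and all
crowded molecules. Every other member of $\mathcal C$ has its close
partner in $\mathcal C$, so
$Q(\mathcal C)\ge\delta^{-n}(|\mathcal C|-1)/2$. The outside neighbors
of $\mathcal C$ are uncrowded, and by packing, any molecule has at most
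$C\delta^{-3}$ uncrowded neighbors. Equation~\eqref{stable} and
$U_{ab}\ge-C$ now give
\[
U-U(\mathcal C^c)\ge\tfrac14c_0Q(\mathcal C)
+\eta(|\mathcal C|-1)-C\delta^{-3},\qquad
\eta=\tfrac18c_0\delta^{-n}-C\delta^{-3}.
\]
Sum over the possible members of $\mathcal C$, and bound the
connectivity condition by a sum over the $k^{k-2}$ trees on $k$
molecules:
\[
\bigl\langle e^{\beta c_0Q(\mathcal C)/4}\bigr\rangle
\le e^{C\delta^{-3}}\sum_{k=1}^N\binom{N-1}{k-1}k^{k-2}
\Bigl(\frac{4\pi R_c^3}{3\Omega}e^{-\beta\eta}\Bigr)^{k-1}
\frac{\mathcal Z_{N-k}}{\mathcal Z_N}
\le Ce^{C\delta^{-3}}\sum_{k\ge1}(Ce^{-\beta\eta})^{k-1}.
\]
Here $C$ does not depend on $\delta$, so the series converges for a
small fixed $\delta$. It follows that
$\langle Q(\mathcal C)^p\rangle^{1/p}\le Cp$. Finally,
$\Lambda_{ab}\le Q_{ab}^\gamma$, and the uncrowded neighbors contribute
a bounded amount to $d_1$. Thus $d_1\le Q(\mathcal C)^\gamma+C$, which
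proves Eq.~\eqref{moments}.

\subsection{Dynamical properties}

Draw the initial state from Eq.~\eqref{product}. Let $Z(t)$ be the
molecular state under the event-driven dynamics, and let $z(t)$ solve
Eq.~\eqref{newton} with $z(0)=Z(0)$. Positions are followed
continuously across the periodic boundaries.

An \emph{observable} will mean a $C^2$ function $\varphi(z,z')$ of the
states of a fixed number of molecules at two times, with two
properties. It is unchanged if a molecule is shifted by the same
lattice vector at both times. Its first and second derivatives are
bounded by a polynomial in the magnitudes of the momenta, uniformly
over positions and over matrices $\mathbf A_a$ of operator norm at most
one.

The main result is as follows. \emph{For every $T>0$ and $p\ge2$, every
observable $\varphi$, and all $0\le t\le T$,}
\begin{align}
\bigl\langle|Z_a(t)-z_a(t)|^p\bigr\rangle^{1/p}&\le C\tau,
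\label{strong}\\
\bigl|\langle\varphi(Z(0),Z(t))\rangle
-\langle\varphi(z(0),z(t))\rangle\bigr|&\le C\tau^2 .
\label{weak}
\end{align}
\emph{The constants depend on the molecular model, $\beta$, $\rho$,
$T$ and $p$, and on $\varphi$ through its polynomial bound and number
of molecules. They do not depend on $N$, $\Omega$ or $\tau$.}

Equation~\eqref{weak} covers all the time correlation functions studied
in Ref.~\onlinecite{applications}: those of the velocity and the
body-frame angular velocity, and the orientational functions $P_1$ and
$P_2$. The rest of this subsection proves the two bounds.

\subsubsection{An exact equation of motion}

A collision adds the same number $S$ to $\sigma_\alpha$ as it
multiplies $G^\alpha$ by in Eq.~\eqref{collision}. Consequently,
$\Pi-\sum_\alpha\sigma_\alpha G^\alpha$ is continuous in time. Between
collisions its derivative is
$\sum_\alpha G^\alpha-\sum_\alpha\sigma_\alpha\dot G^\alpha$, and the
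first term is precisely the Newtonian force. Introduce two arrays with
vanishing $q$ components,
\[
\xi=\Bigl(0,\sum_\alpha\sigma_\alpha G^\alpha\Bigr),\qquad
\chi=\Bigl(0,\sum_\alpha\sigma_\alpha\dot G^\alpha\Bigr),
\]
where $\dot G^\alpha$ is a function of $Z$ by Eq.~\eqref{kinematics}.
Then, without approximation,
\begin{equation}
Z(t)=Z(0)+\int_0^tB(Z(s))\,ds+\xi(t)-\xi(0)-\int_0^t\chi(s)\,ds .
\label{exact}
\end{equation}
The deviation from Newton's equations is linear in the auxiliary
momenta. At each time these are of size $\tau$, which will give
Eq.~\eqref{strong}. They also have mean zero given the molecular state,
which will give Eq.~\eqref{weak}.

\subsubsection{Bounds on the forces}

For a random array $x=(x_a)$, let
\[
\|x\|_p=\Bigl(\frac1N\sum_a\langle|x_a|^p\rangle\Bigr)^{1/p}.
\]
The notation $x=O(\tau^j)$ means that $\|x\|_p\le C_p\tau^j$ for every
$p\ge2$, uniformly in $N$, $\Omega$, $\tau$ and all time arguments in
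$[0,T]$. The arrays built from the dynamics are symmetric under
relabeling, so $\|x\|_p$ is also the $L^p$ norm of each entry.

The following variant of Schur's test removes the dependence on $N$. If
$X$ is a random symmetric matrix with nonnegative entries and row sums
$D_a$, then
\begin{equation}
\|Xx\|_p\le\|D\|_{p_1}\|x\|_{p_2},\qquad
\frac1p=\frac1{p_1}+\frac1{p_2}<1 .
\label{schur}
\end{equation}
No independence is assumed. To prove it, let $1/p_0=1-1/p$, take
nonnegative arrays $x$ and $g$, and write each nonzero term as
\[
g_aX_{ab}x_b=
\Bigl(\frac{X_{ab}g_a^{p_0}}{D_a}\Bigr)^{1/p_0}
\Bigl(X_{ab}D_a^{p_1/p_0}D_b^{p_1/p_2}\Bigr)^{1/p_1}
\Bigl(\frac{X_{ab}x_b^{p_2}}{D_b}\Bigr)^{1/p_2}.
\]
Apply H\"older's inequality to $N^{-1}\sum_{ab}\langle\cdot\rangle$.
The outer factors give at most $\|g\|_{p_0}$ and $\|x\|_{p_2}$. In the
middle factor the two exponents sum to $p_1-1$, so
$D_a^{p_1/p_0}D_b^{p_1/p_2}$ is at most a convex combination of
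$D_a^{p_1-1}$ and $D_b^{p_1-1}$. By the symmetry of $X$, this factor
gives at most $\|D\|_{p_1}$. Duality yields Eq.~\eqref{schur}.

Next, let $\psi(\bm r)$ be a periodic site-site force, and let
$\lambda(\bm r)$ equal $r^{-n-3}$ for minimum-image distance $r<r_c$
and zero otherwise. For two nonsingular points $\bm r$ and
$\bm r'=\bm r+\bm\Delta$,
\begin{align*}
|\psi(\bm r')-\psi(\bm r)|+|D\psi(\bm r')-D\psi(\bm r)|
&\le C[\lambda(\bm r)+\lambda(\bm r')]\,|\bm\Delta|,\\
|\psi(\bm r')-\psi(\bm r)-D\psi(\bm r)\bm\Delta|
&\le C[\lambda(\bm r)+\lambda(\bm r')]\,|\bm\Delta|^2 .
\end{align*}
Indeed, let $r_*$ be the smaller of the two distances. If $r_*\ge r_c$,
the left sides vanish. Otherwise, if $|\bm\Delta|\le r_*/2$, the
joining segment stays at distance at least $r_*/2$ from the
singularities, and Taylor's theorem applies. If $|\bm\Delta|>r_*/2$,
bound each term by Eq.~\eqref{assumption} and use
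$1<2|\bm\Delta|/r_*$. Note that only the endpoints appear on the right.
The same bounds pass to the torques by the product rule, since the
lever arms are bounded and linear in $\mathbf A_a$.

Let $W(z)$ be the symmetric matrix with $W_{ab}=\Lambda_{ab}$ for
$a\ne b$ and $W_{aa}=d_a$. For an array $x$ with components
$(x^q,x^\Pi)$, let $[x]$ be the array of magnitudes
$(|x_a^q|,|x_a^\Pi|)$. On such nonnegative arrays define
$\mathcal K(z)$ by
\[
(\mathcal Kx)^q_a=|\Pi_a|x_a^q+x_a^\Pi,\qquad
(\mathcal Kx)^\Pi_a=\sum_bW_{ab}x_b^q .
\]
The right sides of Eq.~\eqref{kinematics} are polynomial in
$\mathbf A_a$ and linear in $\Pi_a$. Let $DB$ be the Jacobian of $B$ in
$\mathbb R^{18N}$. For two states $z$ and $z'=z+e$, the preceding
bounds give, entry by entry,
\begin{equation}
[DB(z)x]\le C\mathcal K(z)[x],\qquad
[B(z')-B(z)]\le C\{\mathcal K(z)+\mathcal K(z')\}[e].
\label{lipschitz}
\end{equation}
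With $\hat W=W(z)+W(z')+\operatorname{diag}(1+|\Pi_a|+|\Pi_a'|)$, they
also give
\begin{equation}
\bigl|\{B(z')-B(z)-DB(z)e\}_a\bigr|
+\bigl|\{DB(z')x-DB(z)x\}_a\bigr|
\le C\sum_b\hat W_{ab}\bigl(|e_b|^2+|x_b|^2\bigr).
\label{quadratic}
\end{equation}
Suppose that $z$ and $z'$ are each canonically distributed, and that
$e$ and $x$ are $O(\tau)$. Equations~\eqref{moments} and \eqref{schur}
then show that both terms on the left of Eq.~\eqref{quadratic} are
$O(\tau^2)$.

\subsubsection{Stability}

Call a random path \emph{canonical} if it has the canonical
distribution at each time, and almost every realization stays in a
compact set of nonsingular states during $[0,T]$. Both $Z$ and $z$ are
canonical. Let $z'$ and $z''$ be any canonical paths, and let $x(t)$
and $f(t)$ be nonnegative arrays, with $x$ bounded in each realization.
The claim is that
\begin{equation}
x(t)\le f(t)+C\int_{t_0}^t
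\{\mathcal K(z'(s))+\mathcal K(z''(s))\}x(s)\,ds
\quad\Longrightarrow\quad
\sup_t\|x(t)\|_p\le C_p\sup_t\|f(t)\|_{2p},
\label{gronwall}
\end{equation}
and likewise backward in time.

Iterate the inequality. The remainder tends to zero in each
realization, because the coefficients are bounded there. The $k$th term
is a time-ordered integral, over a set of volume at most $T^k/k!$, of
$k$ operators acting on $f$. To estimate it, put $\kappa=k^{\gamma/2}$
and $x^{(\kappa)}=x^q+x^\Pi/\kappa$. Then
\[
(\mathcal Kx)^{(\kappa)}\le
\{\operatorname{diag}(|\Pi_a|+\kappa)+W/\kappa\}\,x^{(\kappa)} .
\]
The matrix in braces is symmetric. With $p_1=2pk$, Eq.~\eqref{moments}
and the Gaussian distribution of the momenta bound the $p_1$-norm of
its row sums by
\[
C\bigl(\sqrt{p_1}+\kappa+p_1^\gamma/\kappa\bigr)\le C_p\kappa .
\]
Applying Eq.~\eqref{schur} $k$ times leads from the $2p$-norm to the
$p$-norm. The $k$th term is therefore at most
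\[
\frac{\kappa\,(C_pT\kappa)^k}{k!}\,\sup_t\|f(t)\|_{2p}.
\]
These terms are summable for every $T$ because $\gamma<2$. This proves
Eq.~\eqref{gronwall}. Invariance of the Gibbs distribution has been
used before, in a different setting, to obtain stability uniformly in
$N$~\cite{BHJ}.

Two consequences will be used. Let $J_z(t,s)$ be the propagator of
$\dot x=DB(z(t))x$ along a canonical path. By Eqs.~\eqref{lipschitz}
and \eqref{gronwall}, it maps $O(\tau^j)$ arrays to $O(\tau^j)$ arrays.
Furthermore, if $z$ and $z'$ are canonical solutions of
Eq.~\eqref{newton} that differ by $O(\tau)$ at one time, then
\begin{equation}
z-z'=O(\tau)\ \text{on }[0,T],\qquad
\{J_z(t,s)-J_{z'}(t,s)\}x=O(\tau^2)\ \text{for }x=O(\tau).
\label{compare}
\end{equation}
The first assertion is Eq.~\eqref{gronwall} again. For the second,
write the difference as
\[
\int_s^tJ_z(t,u)\{DB(z(u))-DB(z'(u))\}J_{z'}(u,s)x\,du
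\]
and use Eq.~\eqref{quadratic}.

\subsubsection{Trajectories and correlation functions}

By Eq.~\eqref{assumption}, $|G^{ab}|\le C\Lambda_{ab}$ and
$|\dot G^{ab}|\le C\Lambda_{ab}(|\Pi_a|+|\Pi_b|)$. The distribution
\eqref{product} holds at every time. Given the molecular state, the
$L^p$ norms of $\xi_a$ and $\chi_a$ are thus at most $C_p\tau d_a$ and
$C_p\tau\sum_bW_{ab}|\Pi_b|$. Hence $\xi$ and $\chi$ are $O(\tau)$.
Subtract the integrated form of Eq.~\eqref{newton} from
Eq.~\eqref{exact}, and apply Eqs.~\eqref{lipschitz} and
\eqref{gronwall}. This gives $e\equiv Z-z=O(\tau)$, which is
Eq.~\eqref{strong}.

To gain another power of $\tau$, consider $w=e-\xi$. It is continuous,
and $\dot w=B(Z)-B(z)-\chi$ between collisions. By
Eq.~\eqref{quadratic},
\[
\dot w=DB(z)w+\zeta+O(\tau^2),\qquad \zeta=DB(Z)\xi-\chi=O(\tau).
\]
Since $w(0)=-\xi(0)$, variation of constants gives
\begin{equation}
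e(t)=\xi(t)-J_z(t,0)\xi(0)+\int_0^tJ_z(t,s)\zeta(s)\,ds+O(\tau^2).
\label{response}
\end{equation}
Each explicit term has the form $J_z(t,s)x$ for some $s\in[0,t]$, or is
a time integral of such terms. Here $x=O(\tau)$ is linear in the
$\sigma_\alpha(s)$, with coefficients that depend only on $Z(s)$. By
Eq.~\eqref{product},
\begin{equation}
\langle x\mid Z(s)\rangle=0,
\label{centered}
\end{equation}
where the conditioning is on positions reduced to the periodic box.

Let $\partial\varphi$ be the gradient of $\varphi$ in its second
argument. By Taylor's theorem and Eq.~\eqref{strong}, the difference in
Eq.~\eqref{weak} equals
$\langle\partial\varphi(z(0),z(t))\cdot e(t)\rangle$ up to $C\tau^2$.
It therefore suffices to show, for each term of Eq.~\eqref{response},
that
\begin{equation}
\bigl|\langle\partial\varphi(z(0),z(t))\cdot J_z(t,s)x\rangle\bigr|
\le C\tau^2 .
\label{last}
\end{equation}
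Let $z'$ be the Newtonian trajectory with $z'(s)=Z(s)$. It is
canonical, and $z'(s)-z(s)=e(s)=O(\tau)$. By Eq.~\eqref{compare} and
H\"older's inequality, replacing $z$ by $z'$ throughout
Eq.~\eqref{last} changes the average by at most $C\tau^2$. After this
replacement, the coefficient of $x$ is a periodic function of $Z(s)$
alone, so the average vanishes by Eq.~\eqref{centered}. This proves
Eq.~\eqref{last}, and with it Eq.~\eqref{weak}.

\subsection{Efficiency}

There are $N(N-1)/2$ auxiliary particles, but most require no work.
While a pair is out of range, $U_\alpha$ and $G^\alpha$ vanish, and its
particle bounces periodically on a flat floor without affecting the
molecules. That motion can be advanced in closed form when the pair
next comes into range. It also preserves the particle's equilibrium
distribution, so the particle need not be drawn until the first
encounter.

Only collisions of pairs within range therefore count as events. Their
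rate is the flux through the walls. The density of $y_\alpha$ at zero
is $\beta$. At fixed $q$, Eq.~\eqref{gaprate} is a centered Gaussian of
variance $(\mu^{-1}+G^\alpha\cdot\mathbf M^{-1}G^\alpha)/\beta$. The
mean event rate of one molecule is thus
\begin{equation}
\nu=\sum_{b\ne1}\left\langle\mathbf 1_{\Lambda_{1b}>0}
\sqrt{\frac{\tau^{-2}+\beta\,G^{1b}\cdot\mathbf M^{-1}G^{1b}}{2\pi}}
\right\rangle,\qquad
0\le\nu-\frac{\bar n}{\sqrt{2\pi}\,\tau}\le C .
\label{rate}
\end{equation}
Here $\bar n$ is the mean number of molecules within range. Both
$\bar n$ and the remainder are bounded uniformly in $N$ by
Eq.~\eqref{moments}. For small $\tau$, the errors \eqref{strong} and
\eqref{weak} are consequently at most $C\nu^{-1}$ and $C\nu^{-2}$.
Isolated molecules generate no collisions, as in ordinary DMD.

Collision times are zeros of one scalar function per pair,
\[
y_\alpha(t)=h_\alpha(0)+\frac{\sigma_\alpha(0)t}{\mu}
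-\frac{t^2}{2\mu}-U_\alpha(q(t)),
\]
to which the searches of Refs.~\onlinecite{framework,terraces} apply.
This function is concave on any interval of free flight where
$\ddot U_\alpha\ge-1/(\beta\tau^2)$. On such an interval, a collision
cannot be hidden between two grid points at which the gap is positive.

The exponent two is optimal in the following sense. \emph{Fix the
molecular system, and consider any process in which $\bm P_1$ is
piecewise constant with at most $\nu t$ jumps in $[0,t]$ on average.
For all large $\nu$, there are a time $t\le T$ and an observable, with
first and second derivatives bounded independently of $\nu$, whose
error is at least $c\nu^{-2}$.}

To prove this, take for $t\le1$
\[
\varphi_t=t^2\exp\bigl(-|\bm P_1(t)-\bm P_1(0)|^2/t^2\bigr),
\]
whose first two derivatives in the momenta are uniformly bounded. For
Newtonian motion, dominated convergence gives
$\langle\varphi_t\rangle/t^2\to\langle e^{-|\bm F_1|^2}\rangle$ as
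$t\to0$, where $\bm F_1$ is the force on molecule 1. This force is not
identically zero, so the limit is $1-3c_1$ with $c_1>0$. Thus
$\langle\varphi_t\rangle\le(1-2c_1)t^2$ for small $t$. For the
impulsive process, no jump occurs with probability at least $1-\nu t$,
so $\langle\varphi_t\rangle\ge(1-\nu t)t^2$. At $t=c_1/\nu$ the two
averages differ by at least $c_1^3\nu^{-2}$.

\section{Stepped Potentials}
\label{Stepped}

\subsection{Molecular model}

One may ask whether well-placed steps could give the same accuracy. The
simplest attractive system shows that they cannot. Take two molecules,
each with one site at its center of mass, as in a united-atom model of
methane. Suppose that $v'(r_0)>0$ for some $r_0<r_c$, which is true of
the Lennard-Jones potential.

Replace $v$ by any step function $\bar v$ of the distance that vanishes
beyond $r_c$. A hard core is allowed. The only further requirement is
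that, for a fixed $E_0$, one has $\bar v\ge-E_0$ everywhere and
$\bar v\le E_0$ in a fixed neighborhood of $r_0$. The positions and
heights of the steps are otherwise arbitrary, so the discretizations of
Refs.~\onlinecite{terraces,mapping,stepping} are included. Each model
is started in its own canonical distribution.

\subsection{Dynamical properties}

The lower bound is as follows. \emph{There are a time $t_0$ and a
smooth bounded observable $\varphi$, both independent of $\bar v$, such
that}
\begin{equation}
\langle\varphi\rangle_{\rm stepped}-\langle\varphi\rangle_{\rm continuous}
\ge c\,(1+\nu)^{-1/2},
\label{lower}
\end{equation}
\emph{where $\varphi$ is evaluated at times $0$ and $t_0$, $\nu$ is the
event rate of the stepped model, and $c$ is independent of $\bar v$.}

Let $r$ be the separation and $\bm u$ the relative velocity. In the
stepped model, a pair starting near $r_0$ with $|\bm u|\le1$ always has
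$|\bm u|^2\le1+8E_0/M$. Choose $t_0$ so small that such a pair stays
within distance $r_c$ until time $t_0$. Periodic images then play no
role. Choose it also so small that, in the continuous model, a pair
released from rest at $r_0$ has $r(t_0)<r_0$. By continuity there is a
small $\varepsilon>0$ for which continuous motion satisfies
\[
|r(0)-r_0|\le2\varepsilon,\quad|\bm u(0)|\le2\varepsilon
\quad\Longrightarrow\quad r(t_0)<r_0-2\varepsilon .
\]
Take a smooth function $0\le\varphi\le1$ with bounded derivatives that
equals one on the set
\begin{equation}
|r(0)-r_0|\le\varepsilon,\qquad|\bm u(0)|\le\varepsilon,\qquad
r(t_0)\ge r_0-\varepsilon,
\label{set}
\end{equation}
and vanishes outside the corresponding set with $2\varepsilon$. Then
$\langle\varphi\rangle_{\rm continuous}=0$.

The steps divide $[r_0-\varepsilon,r_0+\varepsilon]$ into $m$ terraces
$(l_j,l_j+\Delta_j)$, with $\sum_j\Delta_j=2\varepsilon$. Consider a
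pair that starts in the outer half of terrace $j$, with
$0<|\bm u(0)|\le\varepsilon$ and
\begin{equation}
r(0)\sin\theta>l_j ,
\label{trapped}
\end{equation}
where $\theta$ is the initial angle between the relative velocity and
position. Whenever the pair is on this terrace, energy conservation
gives it the initial speed. Angular momentum conservation then requires
$r\ge r(0)\sin\theta>l_j$. The pair can never reach the inner edge of
the terrace, although the continuous force would have pulled it inward.
It therefore belongs to the set \eqref{set}.

The fraction of directions that satisfy Eq.~\eqref{trapped} is
$\sqrt{1-l_j^2/r(0)^2}\ge c\Delta_j^{1/2}$. On the initial states in
question, the canonical density is bounded below by a constant that
depends on $\bar v$ only through $E_0$. Summing over terraces and using
convexity,
\[
\langle\varphi\rangle_{\rm stepped}\ge c\sum_{j=1}^m\Delta_j^{3/2}
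\ge c\,(2\varepsilon)^{3/2}m^{-1/2}.
\]
The same bound on the density shows that each of the $m-1$ steps is hit
at a rate of at least $c$. Thus $\nu\ge c(m-1)$, and Eq.~\eqref{lower}
follows.

Other observables may converge faster, but Eq.~\eqref{lower} rules out
any general guarantee better than $\nu^{-1/2}$ for stepped potentials.
For the same system and observable, the dynamics of Sec.~\ref{LJ} has
error at most $C\nu^{-2}$.

\section{Conclusions}
\label{Conclusions}

Event-driven dynamics of rigid molecules does not require a discretized
potential. With one auxiliary particle per pair, free rigid-body motion
and elastic collisions reproduce the canonical distribution of a
Lennard-Jones model exactly. They reproduce its time correlation
functions to second order in the inverse event rate, for spherical,
symmetric and asymmetric tops, at any density and temperature, and
uniformly in system size. For smoothly truncated models of methane and
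benzene, the qualitative agreement found in
Ref.~\onlinecite{applications} is thereby replaced by equality of
static properties and a dynamical error of optimal order. Refining a
stepped potential cannot achieve this in general.

The results have limits. They concern canonical initial conditions and
finite-range forces. The conserved energy includes the auxiliary
particles, so the molecular energy alone has the correct distribution
but is not constant along a trajectory. The constants grow with the
time interval, and no bound on infinite-time transport coefficients is
claimed. Finally, efficiency has been measured by counting events.
Standard time-stepping integrators are also of second order, although
they bias equilibrium averages, and a comparison of running times would
require an implementation.

\end{document}
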